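\documentclass[amsfonts,amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Lifetimes of noisy repellors beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Gaussian noise of amplitude $\sigma$ changes the lifetime of a chaotic map with a small hole of radius $\eps\le\sigma$. For three classes of smooth hyperbolic maps we prove that the lifetime is the inverse stationary weight of the hole minus an Ehrenfest time, with an error that stays bounded for typical hole positions. For a uniform density in $d$ dimensions, noise therefore adds about $(d/h)\ln(\sigma/\eps)$ iterations to the lifetime, where $h$ is the entropy. For expanding circle maps, noise prolongs the lifetime throughout $\eps\ll\sigma\ll\sqrt{\eps\ln(1/\eps)}$, even near minima of the density. First order perturbation theory decides the sign only above this threshold. For Anosov maps with a fractal natural measure the lifetime grows by a power of $\sigma/\eps$.
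\end{abstract}
\maketitle

\section{Introduction}

Random perturbations need not hasten the decay of a chaotic transient. Franaszek~\cite{Fr} saw that they can delay it, and Reimann~\cite{Re} derived a scaling law for this effect near a crisis. Faisst and Eckhardt~\cite{FE} considered attractors with small holes and drew a criterion from first order perturbation theory. It predicts a longer lifetime when the invariant density in the hole exceeds the density nearby, a shorter one in the opposite case, and no change for a uniform density. Altmann and Endler~\cite{AE} then showed that a uniform density does not exclude an effect. They compared area preserving maps at zero and at infinite noise and studied intermediate amplitudes numerically (see also~\cite{BAE}). For holes on periodic points of cat maps, Ohshika, Lippolis and Shudo~\cite{OLS} found from simulations and an approximate model that noise shortens the lifetime.

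The leading order in the hole size is known rigorously without noise~\cite{KL,BY} and at fixed noise~\cite{AFV}. Without noise, a logarithmic term in the next order was found for Markov holes~\cite{GDA,CKD} and for circle maps~\cite{De}. We know of no earlier result that gives the sign or the size of the noise effect for a typical hole when hole and noise are both small. This is the problem treated here.

The mechanism is as follows. A hole casts a shadow, consisting of the trajectories it has already removed. Once the shadow has spread over phase space, part of it covers the hole and reduces the loss. For a typical hole this happens only after an Ehrenfest time $T$, which is logarithmic in the initial width of the shadow. Noise increases that width from $\eps$ to $\sigma$, so the shadow comes back sooner. We prove that the lifetime is
\begin{equation}
\tau_\sigma=\frac1{\mu_\sigma(H)}-T+O(1),\qquad
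T\sim\frac dh\,\ln\frac1{\max(\eps,\sigma)}\,,
\label{law}
\end{equation}
where $\mu_\sigma(H)$ is the stationary weight of the hole. First order theory keeps only the first term. The second is a small part of the lifetime, but over a wide range of amplitudes it dominates the \emph{change} of the lifetime.

Section~\ref{sec2} derives a second order formula with an error bound, section~\ref{sec3} uses it to prove (\ref{law}) and to locate the breakdown of the density criterion, and section~\ref{sec4} describes what remains open.

\section{Second order perturbation theory}\label{sec2}

Let $f$ be a $C^\infty$ map of the $d$-torus and
\begin{equation}
x_{n}=f(x_{n-1})+\sigma\xi_{n}\pmod 1,
\end{equation}
with independent standard Gaussian vectors $\xi_n$. We write $\mu_\sigma$ for the stationary measure and $\rho_\sigma$ for its density. For $\sigma=0$ we take the Sinai-Ruelle-Bowen measure $\mu_0=\mu$. The hole is the ball $H=B(z,\eps)$.

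Start the process in $\mu_\sigma$ and let $E_n$ be the event $x_n\in H$. Let $U_n$ be the event that none of $E_1,\dots,E_n$ occurs, and $u_n=P(U_n)$, with $u_n=1$ for $n\le0$. The escape rate and the lifetime are
\begin{equation}
\gamma=-\lim_{n\to\infty}\frac1n\ln u_n,\qquad \tau_\sigma=1/\gamma .
\end{equation}
All our estimates hold for the upper and the lower limit alike, so existence of the limit is not needed. Put
\begin{equation}
p=P(E_0),\qquad R_k=P(E_0E_k)/p^2 .
\end{equation}

An expansion of $\gamma$ in correlation functions was given by Bunimovich and Dettmann~\cite{BD}. We need a version with a controlled remainder. It holds for any stationary sequence of events.

\begin{lemma}\label{L1}
Suppose there is an integer $g\ge1$ with $gp\le1/8$ such that, for every $n$,
\begin{equation}
|P(YY')-P(Y)P(Y')|\le p^2P(Y)P(Y')
\label{mix}
\end{equation}
whenever $Y$ is determined by the $E_i$ with $i\le n$ and $Y'$ by those with $i>n+g$.

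(a) Then $p/(2g+2)\le\gamma\le8p$.

(b) Suppose also that for some $N\ge g$
\begin{equation}
\sum_{k=1}^gR_k\le N,\qquad \sum_{k,l=1}^gP(E_0E_kE_{k+l})\le N^2p^3 ,
\label{N}
\end{equation}
and that $pN^2$ is below a small absolute constant. Then
\begin{equation}
\frac1\gamma=\frac1p-\frac12+\sum_{k=1}^g(R_k-1)+O(pN^2).
\label{second}
\end{equation}
\end{lemma}

\pf Let $r_n=1-u_n/u_{n-1}$. By (\ref{mix}),
\[
r_nu_{n-1}=P(U_{n-1}E_n)\le P(U_{n-g-1}E_n)\le2p\,u_{n-g-1}.
\]
If $r_i\le4p$ for $i<n$, then $u_{n-g-1}\le2u_{n-1}$ and hence $r_n\le4p$. By induction this holds for all $n$, which gives the upper bound in (a). It also gives $u_{n-1-m}/u_{n-1}=1+O(gp)$ for $0\le m\le3g$. For the lower bound, open the hole only at every $(g+1)$-th step. By (\ref{mix}), each opening removes at least a fraction $p/2$ of the survivors.

For (b) let $n$ be large. Splitting according to the first visit to the hole gives
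\begin{align*}
P(U_{n-1}E_n)&=P(U_{n-g-1}E_n)-\sum_{k=1}^gP(U_{n-k-1}E_{n-k}E_n),\\
P(U_{n-k-1}E_{n-k}E_n)&=P(U_{n-k-g-1}E_{n-k}E_n)-\sum_{l=1}^gP(U_{n-k-l-1}E_{n-k-l}E_{n-k}E_n).
\end{align*}
We bound the last sum by replacing $U_{n-k-l-1}$ with the larger event $U_{n-k-l-g-1}$. Now (\ref{mix}) applies to every term, and
\begin{equation}
r_n=p\,\frac{u_{n-g-1}}{u_{n-1}}-p^2\sum_{k=1}^gR_k+O(N^2p^3).
\label{rn}
\end{equation}
In particular $r_n=p+O(Np^2)$, so that
\[
\frac{u_{n-g-1}}{u_{n-1}}=\prod_{i=n-g}^{n-1}(1-r_i)^{-1}=1+gp+O(N^2p^2).
\]
Substituting in (\ref{rn}) gives $r_n=p-p^2\sum_k(R_k-1)+O(N^2p^3)$. The rate $\gamma$ is the time average of $-\ln(1-r_n)=r_n+p^2/2+O(Np^3)$. Inverting it yields (\ref{second}). \done

\section{Hyperbolic maps with small holes}\label{sec3}

Except in section~\ref{fractal}, $f$ belongs to one of three classes:
\begin{itemize}
\item[(i)] expanding circle maps, $|f'|>1$;
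\item[(ii)] area preserving Anosov diffeomorphisms of the 2-torus;
\item[(iii)] hyperbolic automorphisms $f(x)=Ax$ of the $d$-torus whose characteristic polynomial is irreducible over the rationals.
\end{itemize}
Then $\mu$ has a smooth positive density $\rho$. Its entropy $h$ is the sum of the positive Lyapunov exponents.

For $0<s\le1$ we define the Ehrenfest time in classes (i) and (ii) by
\begin{equation}
T(z,s)=n_++n_-,\qquad n_\pm(z,s)=\min\{n\ge0:\|Df^{\pm n}(z)\|\ge1/s\},
\end{equation}
with $n_-=0$ in class (i). In class (iii) we put $T(z,s)=(d/h)\ln(1/s)$. The precise form of (\ref{law}) is the following.

\begin{theorem}\label{T1}
Let $0<\beta<1$. There are $C,\eps_0>0$, depending only on $f$ and $\beta$, such that for $\eps\le\eps_0$, $\sigma\in\{0\}\cup[\eps,1]$ and $1\le t\le\eps^{-1/4}$,
\begin{equation}
\vol\Bigl\{z:\Bigl|\tau_\sigma-\frac1{\mu_\sigma(H)}+T\bigl(z,\max(\eps,\sigma)\bigr)\Bigr|>t\Bigr\}\le Ct^{-\beta}.
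\end{equation}
\end{theorem}

The proof shows that in (\ref{second}) the $R_k$ with $k\le T$ have a bounded sum for most $z$, while $R_k-1$ decays exponentially for $k>T$. Below, $C,c>0$ and $0<\theta<1$ depend only on $f$ and $\beta$ and may change from line to line. We write $a\asymp b$ for $c\le a/b\le C$.

\subsection{The closed map without noise}

Let $J_k(x)$ be the Jacobian of $f^k$ along the unstable directions, so that $c\theta^{-k}\le J_k\le C^k$. In classes (i) and (ii), $J_k\asymp\|Df^k\|$. Let $V_k(x,s)$ be the set of points whose orbits stay within $s$ of the orbit of $x$ at the times $0,\dots,k$. We use four standard facts~\cite{Bo,BR,KH,Ba,GL}, valid for a small $s_0$ and all sufficiently small $s$.

\begin{itemize}
\item[F1.] \emph{Distortion and volume.} One has $J_k\asymp J_k(x)$ on $V_k(x,s_0)$, and $\vol V_k(x,s_0)\ge c/J_k(x)$. Moreover $\vol V_k(x,s)\le Cs^d/J_k(x)$, because $f^k$ maps each unstable slice of this set with bounded distortion into a disc of radius $Cs$.

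\item[F2.] \emph{Closing and expansivity.} If $|f^kx-x|\le s$, then $x\in V_k(q,Cs)$ for some $q=f^kq$. The sets $V_k(q,s_0)$ of different fixed points $q$ of $f^k$ are disjoint.

\item[F3.] \emph{Markov partition.} A cylinder that fixes the symbols $-n,\dots,n$ has diameter at most $C\theta^n$. In classes (i) and (ii), the cylinder of $x$ that fixes the symbols $-m,\dots,n$ has diameter at most $C/\|Df^n(x)\|+C/\|Df^{-m}(x)\|$. (In class (i) the negative indices and the second term are absent.) If $Y$ depends on the symbols up to $i$ and $Y'$ on those from $i+n$ onwards, $n\ge0$, then
\[
|\mu(Y\cap Y')-\mu(Y)\mu(Y')|\le C\theta^n\mu(Y)\mu(Y').
\]

\item[F4.] \emph{Decay of correlations.} For Lipschitz functions,
\[
\Bigl|\int\varphi\,\psi\circ f^k\,dx-\int\varphi\,dx\int\psi\,d\mu\Bigr|\le C\theta^k\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}.
\]
\end{itemize}

The time $T$ is nonincreasing in $s$. The exponential bounds on $J_k$ give, for $s\le s'\le1$,
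\begin{equation}
c\ln(s'/s)-C\le T(z,s)-T(z,s')\le C\ln(s'/s)+C .
\label{Tdiff}
\end{equation}
In classes (i) and (ii) we also have
\begin{equation}
\|Df^{\pm n}(x)\|\asymp\|Df^{\pm n}(z)\|\qquad\text{for }|x-z|\le Cs,\quad 0\le n\le n_\pm(z,s).
\label{dist}
\end{equation}
To see this, join $z$ to $x$ by an unstable segment and, in class (ii), a stable one, both of length $O(s)$. After $n$ steps the unstable segment has length $O(s\|Df^n(z)\|)$, as long as this is small. So $x\in V_n(z,s_0)$ for $n\le n_+-C$, and F1 applies. The remaining steps cost a bounded factor. The backward case is the same.

Finally we count periodic points. By F1 and F2,
\begin{equation}
\sum_{q=f^kq}\frac1{J_k(q)}\le C,\qquad
\#\{(q,k):q=f^kq,\ X\le J_k(q)<2X\}\le CX .
\label{count}
\end{equation}
The first bound follows from the disjointness of the sets $V_k(q,s_0)$. In the second, each of these sets has volume at least $c/X$. A point $x$ lies in boundedly many of them, since $J_k(x)\asymp X$ allows only boundedly many $k$.

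\subsection{Holes without noise}

For a ball $B=B(z,s)$ put
\[
R^0_k(z,s)=\frac{\mu(B\cap f^{-k}B)}{\mu(B)^2},\qquad W(z,s)=\sum_{1\le k\le T(z,s)}R_k^0(z,s).
\]
The link between Lyapunov exponents and the first return of a ball goes back to~\cite{STV}. We need that return time to within a bounded number of steps.

\begin{lemma}\label{L2}
Let $s$ be sufficiently small.

(a) Let $\varphi,\psi\ge0$ vanish outside $B(z,s)$ and have Lipschitz constants at most $s^{-d-1}$. For every $z$ and $j=k-T(z,s)\ge0$,
\begin{equation}
\Bigl|\int\varphi\,\psi\circ f^k\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Bigr|\le Ce^{-cj}.
\label{cov}
\end{equation}
Also $|R_k^0(z,s)-1|\le Ce^{-cj}$.

(b) $\int W(z,s)^\beta dz\le C$.
\end{lemma}

\pf (a) Consider classes (i) and (ii), and put $i=\lfloor j/3\rfloor$. By F3 and (\ref{dist}), the cylinders that fix the symbols $-n_--i,\dots,n_++i$ and meet $B$ have diameter at most $Cs\theta^i$. Replace $\varphi$ and $\psi$ by their suprema, or by their infima, on these cylinders. Their integrals, which are bounded, change by $O(\theta^i)$. The new functions $\varphi$ and $\psi\circ f^k$ depend on blocks of symbols at least $j/3$ apart. So F3 gives the upper and the lower bound in (\ref{cov}).

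In class (iii) we use an arithmetic bound of the kind by which Fannjiang and Wo{\l}owski~\cite{FW} obtained dissipation times. For $m\in\mathbb Z^d\setminus\{0\}$ let $m'=(A^{\top})^km$. Choose eigenvectors $a_1,\dots,a_d$ of $A$, with eigenvalues $\lambda_i$, that are Galois conjugate and have algebraic integers as entries. By irreducibility $\prod_i(a_i\cdot m)$ is a nonzero integer. Since $a_i\cdot m=\lambda_i^{-k}a_i\cdot m'$, we obtain
\[
1\le C\max(|m|,|m'|)^d\,e^{-kh}.
\]
The vectors $(m,m')$ thus belong to a lattice of rank $d$ with minimal distance $\Delta\ge ce^{kh/d}=ce^{jh/d}/s$.

Convolve $\varphi$ and $\psi$ with a smooth kernel of radius $\delta=se^{-jh/(2d)}$, obtaining $\varphi_\delta$ and $\psi_\delta$. Let $\chi\ge0$ be a smooth bump of width $O(s)$ that equals $s^{-d}$ on $B(z,2s)$. Then $\varphi,\varphi_\delta\le\chi$ and $|\varphi-\varphi_\delta|\le(\delta/s)\chi$, and the same holds for $\psi$. The Fourier coefficients of $\varphi_\delta$, $\psi_\delta$ and $\chi$ are at most $C(1+\delta|m|)^{-d-1}$. The covariance at time $k$ of any two of these functions is therefore at most
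\[
C\sum_{m\ne0}\bigl(\delta\,|(m,m')|\bigr)^{-d-1}\le C(\delta\Delta)^{-d-1}\le Ce^{-cj}.
\]
In particular $\int\chi\,\chi\circ f^k\,dx\le C$. The smoothing thus changes the covariance by $O(\delta/s)$, and (\ref{cov}) follows.

For $R_k^0$, enclose $s^{-d}1_B$ between Lipschitz functions with a transition layer of width $\kappa s$. Applying (\ref{cov}) at radius $2s$ gives $|R_k^0-1|\le C(\kappa+\kappa^{-2}e^{-cj})$. Take $\kappa=e^{-cj/3}$.

(b) By F2 and F1,
\begin{equation}
R_k^0(z,s)\le CS_k(z,s),\qquad S_k(z,s)=\sum_{q=f^kq,\ |q-z|\le Cs}\frac1{s^dJ_k(q)} .
\label{S}
\end{equation}
For $k\le T(z,s)$, every $q$ in this sum has $J_k(q)\le Cs^{-d}$. In class (iii) this is the definition of $T$, and in class (i) it follows from (\ref{dist}). In class (ii) write $k=k_++k_-$ with $k_\pm\le n_\pm$. Periodicity and area preservation give $J_k(q)\asymp\|Df^{k_+}(q)\|\,\|Df^{-k_-}(q)\|$, and (\ref{dist}) applies again.

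Group the pairs $(q,k)$ according to $2^{-i}\le s^dJ_k(q)<2^{1-i}$, where $i\ge-C$. By (\ref{count}), group $i$ has at most $C2^{-i}s^{-d}$ members. Each contributes at most $2^i$, on a set of $z$ of volume $Cs^d$. Since $x^\beta$ is subadditive,
\[
\int W^\beta dz\le C\sum_{i\ge-C}2^{-i(1-\beta)}\le C .
\]
\done

\noindent\emph{Proof of Theorem~\ref{T1} for $\sigma=0$.} Here $p\asymp\eps^d$. Let $n=\lceil C_1\ln(1/\eps)\rceil$ with $C_1$ large, and $g=3n$.

Suppose $x$, $f^kx$ and $f^{k+l}x$ lie in $H$. By F2, the two parts of this orbit follow periodic points $q$ and $q'$ that lie within $C\eps$ of $z$. All $x$ with the same $q,q'$ are contained in one set $V_{k+l}(x',C\eps)$, of volume at most $C\eps^d/(J_k(q)J_l(q'))$. Hence
\[
P(E_0E_kE_{k+l})\le Cp^3S_k(z,\eps)S_l(z,\eps).
\]
By (\ref{count}), $\int S_k\,dz\le C$. So $\sum_{k\le g}S_k\le\eps^{-1/3}$ outside a set of volume $Cg\eps^{1/3}\le C/t$. Outside that set, (\ref{N}) holds with $N=C\eps^{-1/3}$, and $pN^2\le C\eps^{1/3}$.

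Choose unions $H^-\subset H\subset H^+$ of cylinders with symbols $-n,\dots,n$ such that $\mu(H^+\setminus H^-)\le p^5$. By F3 both satisfy (\ref{mix}). Replacing $H$ by $H^\pm$ changes $1/p$ and each $R_k$ by $O(p^3)$, and preserves (\ref{N}) up to a constant factor. The lifetime is monotone in the hole, so (\ref{second}) holds for $H$ as well. Lemma~\ref{L2}(a) now gives
\[
|\tau_0-1/p+T(z,\eps)|\le C\bigl(1+W(z,\eps)\bigr).
\]
Lemma~\ref{L2}(b) and Markov's inequality complete the proof. \done

\subsection{Noise without holes}

Over logarithmic times the noise can be moved to the two ends of an orbit. This is the shadowing lemma, supplemented by a bound on derivatives.

\begin{lemma}\label{L3}
Let $F=(f+e_k)\circ\dots\circ(f+e_1)$, where $|e_i|\le\eta$ and $k\eta$ is sufficiently small. Then $F=\Psi\circ f^k\circ\Phi$ with diffeomorphisms $\Phi,\Psi$ of the torus. Their derivatives are $I+O(k\eta)$, and they move points by at most
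\[
C\sum_{i=1}^k(\theta^i+\theta^{k-i})|e_i| .
\]
In class (ii), area preservation is not needed for this.
\end{lemma}

\pf In class (iii), split $e_i=e_i^u+e_i^s$ into unstable and stable parts. Take for $\Phi$ and $\Psi$ the translations by $\sum_iA^{-i}e_i^u$ and $\sum_iA^{k-i}e_i^s$.

For the other classes let $x_i=f(x_{i-1})+e_i$. In class (i), lift to the line and take $\Phi=f^{-k}\circ F$ and $\Psi={\rm id}$. The orbit $y_i=f^{i-k}(x_k)$ satisfies $|x_{i-1}-y_{i-1}|\le\theta(|x_i-y_i|+|e_i|)$. This gives the bound on the displacement, and $\Phi'=\prod_{i<k}f'(x_i)/f'(y_i)=1+O(k\eta)$.

In class (ii), choose smooth line fields $L^+$ and $L^-$ inside strictly invariant unstable and stable cones. We seek a true orbit $y_i=x_i+v_i$ with $y_0$ on the local $L^+$-leaf of $x_0$ and $y_k$ on the local $L^-$-leaf of $x_k$. It must satisfy
\[
v_i=Df(x_{i-1})v_{i-1}-e_i+O(|v_{i-1}|^2).
\]
Transport $L^+(x_0)$ forward and $L^-(x_k)$ backward with the matrices $Df(x_i)$. For small $\eta$ the resulting lines $L_i^\pm(x)$ stay in the cones. They are thus uniformly transverse, and are expanded and contracted at uniform rates. In this splitting the boundary conditions read $v_0^-=O(|v_0|^2)$ and $v_k^+=O(|v_k|^2)$.

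Summing the equation for $v^-$ forward and that for $v^+$ backward gives a contraction on the set $\max_i|v_i|\le C\eta$. Its fixed point depends smoothly on $x_0$ and obeys $|v_i|\le C\sum_j\theta^{|i-j|}(|e_j|+\eta|v_j|)$. Iterating this inequality, with $\eta$ small and $\theta$ slightly increased, gives $|v_i|\le C\sum_j\theta^{|i-j|}|e_j|$. Define $\Phi$ by $x_0\mapsto y_0$ and $\Psi^{-1}$ by $x_k\mapsto y_k$.

To estimate the derivatives, define lines $L_i^\pm(y)$ along the true orbit in the same way. The angle between $L_i^\pm(x)$ and $L_i^\pm(y)$ is $O(\eta)$, since each step adds $O(\eta)$ and contracts the existing difference in the projective metric of the cone. The one-step stretching factors along the two orbits therefore agree up to factors $1+O(\eta)$.

Vary $x_0$ along its $L^+$-leaf. Then $y_0$ stays on that leaf, so $\delta x_i\in L_i^+(x)$ and $\delta y_i\in L_i^+(y)$. Let $\pi$ be a local submersion whose level sets are the $L^-$-leaves. Differentiating $\pi(x_k)=\pi(y_k)$ gives $\delta y_k=\delta x_k+O(\eta|\delta x_k|)$. Going back $k$ steps gives $\delta y_0=\delta x_0+O(k\eta|\delta x_0|)$. Varying $x_k$ along its $L^-$-leaf gives the same estimates with $0$ and $k$ exchanged. Both maps thus have derivative $I+O(k\eta)$. Being $C^1$-close to the identity, they are diffeomorphisms. \done

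Let $K_k(x,y)$ be the probability density of $x_k$ at $y$, given $x_0=x$. Put
\[
W_\sigma(z)=\sum_{1\le k\le T(z,\sigma)}\ \sup_{x,y\in B(z,\sigma)}K_k(x,y).
\]

\begin{lemma}\label{L4}
For $0<\sigma\le1$ one has $\rho_\sigma\asymp1$, and for $k\ge1$:

(a) $|K_k(x,y)/\rho_\sigma(y)-1|\le Ce^{-ck}$ for all $x,y$, if $k\ge C\ln(1/\sigma)$.

(b) $|K_k(x,y)/\rho_\sigma(y)-1|\le Ce^{-c(k-T(z,\sigma))}$ for $x,y\in B(z,\sigma)$, if $k\ge T(z,\sigma)$.

(c) $\int W_\sigma(z)^\beta dz\le C$.
\end{lemma}

\pf If $\sigma$ is bounded away from zero, then $K_1\asymp1$ and $T\le C$, and everything follows from Doeblin's theorem. So let $\sigma$ be small. Put $\ell=\ln(1/\sigma)$ and $k_0=\lceil C_2\ell\rceil$, with $C_2$ large enough that $k_0\ge T(z,\sigma)$ for all $z$. We write $O(\sigma^\infty)$ for terms that are uniformly smaller than every power of $\sigma$.

Let $G$ be the periodized density of $\sigma\xi_1$. A radial partition of unity gives $G=\sum_{m=1}^{\lceil\ell\rceil}G_m+O(\sigma^\infty)$. Here $G_m\ge0$ is supported in $B(0,m\sigma)$ and has Lipschitz constant at most $C\sigma^{-d-1}e^{-cm^2}$. Define
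\[
\varphi_m(v)=G_m\bigl(f(v)-f(x)\bigr)\,|\det Df(v)|,\qquad\psi_n(v)=G_n(y-v),
\]
where $\varphi_m$ is set to zero away from the local inverse branch at $x$.

Let $2\le k\le k_0$. In Lemma~\ref{L3} take $e_1=e_k=0$ and $e_i=\sigma\xi_i$ otherwise. Writing out the densities of the first and the last noise step, and substituting $x_1=f(v)$, we find
\[
K_k(x,y)=\sum_{m,n}\mathbb E\int\varphi_m\,\psi_n\circ F\,dv+O(\sigma^\infty).
\]
The event $\Omega$ that $|\xi_i|\le\ell$ for all $i\le k$ has probability $1-O(\sigma^\infty)$. On $\Omega$, Lemma~\ref{L3} applies with $k\eta\le k_0\sigma\ell\le\sigma^{1/2}$. With $\tilde\varphi_m=\varphi_m\circ\Phi^{-1}$ and $\tilde\psi_n=\psi_n\circ\Psi$ we obtain
\begin{equation}
K_k(x,y)=\bigl(1+O(\sigma^{1/2})\bigr)\sum_{m,n}\mathbb E\Bigl[1_\Omega\int\tilde\varphi_m\,\tilde\psi_n\circ f^k\,dv\Bigr]+O(\sigma^\infty).
\label{rep}
\end{equation}
The functions $\tilde\varphi_m$, $\tilde\varphi_m/\rho$ and $\tilde\psi_m$ obey the same Lipschitz bound as $G_m$, and
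\begin{equation}
\sum_m\int\tilde\varphi_m\,dv=1+O(\sigma^{1/2}),\qquad\sum_n\int\tilde\psi_n\,d\mu=\rho(y)+O(\sigma^{1/2}).
\label{mass}
\end{equation}

(a) Choose $C_2$ so that also $\theta^{k_0}\sigma^{-2d-2}\le\sigma$. Then F4, (\ref{rep}) and (\ref{mass}) give $K_{k_0}(x,y)=\rho(y)+O(\sigma^{1/2})$. Averaging over $x$ with $\mu_\sigma$ shows that $\rho_\sigma=\rho+O(\sigma^{1/2})$. The kernel $Q(x,y)=K_{k_0}(x,y)-\rho_\sigma(y)$ thus satisfies $|Q|\le\sigma^{1/3}\rho_\sigma(y)$, and its $i$-th iterate is $K_{ik_0}-\rho_\sigma$. Further steps only average over the starting point. So for $k\ge k_0$,
\[
|K_k/\rho_\sigma-1|\le\sigma^{\lfloor k/k_0\rfloor/3}\le e^{-ck}.
\]

(b) By (a) we may assume $k\le k_0$. Let $Z=\sum_{i\le k}(\theta^i+\theta^{k-i})|\xi_i|$. The weights have a bounded sum, so by convexity $\mathbb E\,e^{cZ^2}\le C$ uniformly in $k$. For $x,y\in B(z,\sigma)$, both $\tilde\varphi_m$ and $\tilde\psi_n$ are supported in $B(z,M\sigma)$, where $M=\lceil C(m+n+Z)\rceil$. On $\Omega$ we have $M\le C\ell$.

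Apply (\ref{cov}) at radius $M\sigma$ to $\tilde\varphi_m/\rho$ and $\tilde\psi_n$. Since $T(z,M\sigma)\le T(z,\sigma)$, the error is at most
\[
CM^{2d+2}e^{-c(m^2+n^2)}\,e^{-c(k-T(z,\sigma))}.
\]
Sum over $m,n$, take the expectation and use (\ref{mass}). This proves (b), because $\sigma^{1/2}\le e^{-ck}$ for $k\le k_0$.

(c) Bounding the two functions by their suprema shows that the integral in (\ref{rep}) is at most $CM^{2d+2}e^{-c(m^2+n^2)}R_k^0(z,M\sigma)$. The Gaussian tail of $Z$ then gives
\[
\sup_{x,y\in B(z,\sigma)}K_k(x,y)\le C\sum_{M\le C\ell}e^{-cM^2}R_k^0(z,M\sigma)+\sigma\qquad(2\le k\le k_0).
\]
By Lemma~\ref{L2}(a) and (\ref{Tdiff}),
\[
\sum_{k\le T(z,\sigma)}R_k^0(z,M\sigma)\le W(z,M\sigma)+C(1+\ln M).
\]
Lemma~\ref{L2}(b) and the subadditivity of $x^\beta$ now bound the contribution of all $k\ge2$. The term $k=1$ is at most $C\sigma^{-d}\exp(-c|f(z)-z|^2/\sigma^2)$. Its integral is bounded, since $\vol\{z:|f(z)-z|\le s\}\le Cs^d$ by F2. \done

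\subsection{Noise and holes together}

\noindent\emph{Proof of Theorem~\ref{T1} for $\eps\le\sigma\le1$.} Again $p\asymp\eps^d$. Take $g=\lceil C_3\ln(1/\eps)\rceil$ with $C_3$ large. Lemma~\ref{L4}(a) and the Markov property give (\ref{mix}).

Let $\bar K_k$ be the supremum of $K_k$ on $H\times H$. Then $R_k\le C\bar K_k$ and $P(E_0E_kE_{k+l})\le Cp^3\bar K_k\bar K_l$. Since $H\subset B(z,\sigma)$, Lemma~\ref{L4}(b) gives $\sum_{k\le g}\bar K_k\le W_\sigma+Cg$. Wherever $W_\sigma\le\eps^{-1/3}$, Lemma~\ref{L1}(b) therefore applies with $N=C\eps^{-1/3}$.

The number $R_k$ is an average of $K_k(x,y)/\rho_\sigma(y)$ over $H\times H$. By Lemma~\ref{L4}(b), the terms with $k>T(z,\sigma)$ contribute $O(1)$ to (\ref{second}). The others contribute $-T(z,\sigma)+O(1+W_\sigma)$. Hence
\[
|\tau_\sigma-1/p+T(z,\sigma)|\le C\bigl(1+W_\sigma(z)\bigr),
\]
and Lemma~\ref{L4}(c) with Markov's inequality completes the proof. \done

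\subsection{Where first order theory fails}

Convergence in probability refers here to a uniformly distributed hole position $z$. We first note that
\begin{equation}
\frac{T(z,\eps)-T(z,\sigma)}{\ln(\sigma/\eps)}\to\frac dh\quad\text{in probability as }\sigma/\eps\to\infty .
\label{lln}
\end{equation}
In class (iii) this is an identity. Otherwise let $n=n_+(z,\sigma)$ and $y=f^nz$, working in the natural extension in class (i). The map $z\mapsto y$ is piecewise measure preserving. It is at most $C$-to-one, because $J_n(f^{-n}y)\asymp1/\sigma$ allows only boundedly many $n$. The distribution of $y$ is thus bounded by $C\mu$. The difference $m=n_+(z,\eps)-n$ satisfies $J_m(y)\asymp\sigma/\eps$, so the ergodic theorem gives $m/\ln(\sigma/\eps)\to1/h$ in probability. In class (ii) the same holds for $n_-$.

\begin{corollary}\label{C1}
Suppose that $f$ preserves volume. For $\eps\le\eps_0$ and $2\eps\le\sigma\le1$, the positions with $\tau_\sigma\le\tau_0$ have volume at most $C[\ln(\sigma/\eps)]^{-\beta}$. As $\eps\to0$ and $\sigma/\eps\to\infty$, however slowly,
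\begin{equation}
\frac{\tau_\sigma-\tau_0}{\ln(\sigma/\eps)}\to\frac dh\quad\text{in probability}.
\end{equation}
\end{corollary}

\pf Here $\mu_\sigma=\mu$. Apply Theorem~\ref{T1} with and without noise, taking for $t$ a small multiple of $\ln(\sigma/\eps)$, and use (\ref{Tdiff}) and (\ref{lln}). For bounded $\sigma/\eps$ the first claim holds after enlarging $C$. \done

First order theory predicts no effect in this case. For Arnold's cat map the actual gain is about $4.8$ iterations per decade of $\sigma/\eps$.

For a nonuniform density the two terms of (\ref{law}) compete. Let $f$ be in class (i), let ${\cal L}$ be its Frobenius-Perron operator, and put
\begin{equation}
w=\sum_{k\ge0}{\cal L}^k\rho'' .
\end{equation}
The series converges in every $C^r$ norm, since $\rho''$ has mean zero and ${\cal L}$ has a spectral gap on $C^r$~\cite{Ba}. The function $w$ describes the known quadratic response of the density to noise~\cite{Lin,GM}. It has mean zero and satisfies $w-{\cal L}w=\rho''$, so it takes both signs unless $\rho$ is constant.

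\begin{corollary}\label{C2}
Let $f$ be an expanding circle map, and let $\eps,\sigma\to0$ with $\sigma/\eps\to\infty$. Then, in probability,
\begin{equation}
\tau_\sigma-\tau_0=\frac1h\ln\frac\sigma\eps-\frac{w(z)}{4\rho(z)^2}\,\frac{\sigma^2}\eps
+o\Bigl(\ln\frac\sigma\eps+\frac{\sigma^2}\eps\Bigr).
\label{comp}
\end{equation}
Suppose that $\sigma^2/(\eps\ln(1/\eps))\to\kappa\in[0,\infty]$. Outside a set of positions of vanishing volume, $\tau_\sigma-\tau_0$ has the sign of
\begin{equation}
2\rho(z)^2-\kappa h\,w(z)\quad(\kappa<\infty),\qquad -w(z)\quad(\kappa=\infty),
\label{sign}
\end{equation}
wherever this quantity is nonzero.
\end{corollary}

\pf Let ${\cal K}u=G*{\cal L}u$ be the noisy evolution operator and $\hat\rho=\rho+\sigma^2w/2$. Taylor expansion gives
\[
{\cal K}\hat\rho-\hat\rho=\tfrac12\sigma^2(\rho''+{\cal L}w-w)+O(\sigma^4)=O(\sigma^4),
\]
and this function has mean zero. The powers ${\cal K}^k$ are uniformly bounded in the supremum norm, because they are positive and fix $\rho_\sigma\asymp1$. Together with Lemma~\ref{L4}(a) this yields
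\[
\rho_\sigma-\hat\rho=\sum_{k\ge0}{\cal K}^k({\cal K}\hat\rho-\hat\rho)=O\bigl(\sigma^4\ln(1/\sigma)\bigr).
\]
The hole has length $2\eps$, so
\[
\frac1{\mu_\sigma(H)}-\frac1{\mu(H)}=-\frac{\sigma^2w(z)}{4\eps\rho(z)^2}+o(\sigma^2/\eps).
\]
Theorem~\ref{T1} and (\ref{lln}) now give (\ref{comp}).

If $0<\kappa<\infty$, then $\ln(\sigma/\eps)\sim\frac12\ln(1/\eps)$, which gives (\ref{sign}). If $\kappa=\infty$, the second term of (\ref{comp}) dominates. If $\kappa=0$, the first does: either $\sigma\le\eps^{3/4}$ and $\sigma^2/\eps\le\eps^{1/2}$, or $\ln(\sigma/\eps)\ge\frac14\ln(1/\eps)$. \done

For a smooth density, the criterion of Ref.~\cite{FE} predicts a shorter lifetime near minima of $\rho$ and a longer one near maxima. The first prediction fails for every nonconstant $\rho$ in the range $\eps\ll\sigma\ll\sqrt{\eps\ln(1/\eps)}$, where $\kappa=0$ and the sign is positive. By (\ref{sign}), the upper end of this range is sharp.

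The second prediction can fail above the threshold, because $w$ depends on the density along all preimages of $z$. For an example let $f=\Theta^{-1}\circ f_0\circ\Theta$, where $f_0$ is the doubling map, $\Theta(0)=0$ and $\Theta'(x)=1+\alpha\cos16\pi x$ with small $\alpha>0$. Then $f$ is expanding and $\rho=\Theta'$. The Frobenius-Perron operator of $f_0$ halves even frequencies and removes odd ones. Conjugating with $\Theta$ therefore gives, uniformly as $\alpha\to0$,
\[
w(x)/\alpha\to-(16\pi)^2(\cos16\pi x+\cos8\pi x+\cos4\pi x+\cos2\pi x).
\]
At $x=3/8$ the density is maximal, but the limit equals $(16\pi)^2/\sqrt2>0$. For typical holes near this maximum, noise with $\kappa=\infty$ shortens the lifetime.

\subsection{Fractal measures}\label{fractal}

Now let $f$ be any smooth Anosov diffeomorphism of the 2-torus. F3 and F4 remain valid. By Young's theorem~\cite{Yo} there is a number $D$ such that $\mu(B(z,s))=s^{D+o(1)}$ for $\mu$-almost every $z$, and $1<D<2$ if $f$ contracts area on average. In this case the mechanism of Ref.~\cite{FE} prevails, since noise spreads out the mass concentrated in a typical hole. For observational noise, the corresponding scaling of the weight of a ball was used by Faranda and Vaienti~\cite{FV}.

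\begin{theorem}
For $\mu$-almost every $z$, as $\eps\to0$ and uniformly in $\sigma\in[\eps,1]$,
\begin{equation}
\tau_\sigma/\tau_0=(\sigma/\eps)^{2-D}\,\eps^{o(1)} .
\end{equation}
\end{theorem}

\pf Without noise, choose unions of cylinders of length $O(\ln(1/\eps))$ with $B(z,\eps/2)\subset H^-\subset H\subset H^+\subset B(z,2\eps)$. Then F3 and Lemma~\ref{L1}(a) give $\tau_0=\eps^{-D+o(1)}$.

For small $\sigma>0$, the derivation of (\ref{rep}) and of the first relation in (\ref{mass}) is unchanged. For $k=k_0$ put
\[
\tilde\rho(y)=\sum_n\mathbb E\Bigl[1_\Omega\int\tilde\psi_n\,d\mu\Bigr],
\]
which does not depend on $x$. A ball of radius $c\sigma$ contains a cylinder of length $O(\ell)$, so by the Gibbs property~\cite{Bo} its measure is at least $\sigma^{C}$. Hence $\tilde\rho\ge\sigma^{C}$, with $C$ independent of $C_2$. For large $C_2$, F4 then gives $K_{k_0}(x,y)=(1+O(\sigma^{1/2}))\tilde\rho(y)$. It follows that $\rho_\sigma\asymp\tilde\rho$, and Lemma~\ref{L4}(a) holds with the same proof.

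Let $y\in B(z,\sigma)$. The function $\sum_n\tilde\psi_n$ is at most $C\sigma^{-2}$ and is supported in $B(z,C\sigma\ell)$. It is at least $c\sigma^{-2}$ on $B(z,\sigma)$ when $Z\le C$, which has probability at least $1/2$. Therefore
\[
c\sigma^{-2}\mu(B(z,\sigma))\le\rho_\sigma(y)\le C\sigma^{-2}\mu(B(z,C\sigma\ell)),
\]
and $p=\eps^{2+o(1)}\sigma^{D-2}$. For $\sigma$ bounded away from zero the same conclusions follow from $K_1\asymp1$. Lemma~\ref{L1}(a), with $g=O(\ln(1/\eps))$, gives $\tau_\sigma=\eps^{o(1)}/p$. \done

\section{Final remarks}\label{sec4}

Noise acts on the lifetime in two ways. It redistributes the stationary measure, which is the effect described in Ref.~\cite{FE} and can have either sign. It also shortens the Ehrenfest time, which prolongs the lifetime for typical holes. For fractal measures the first effect dominates. For volume preserving maps only the second is present, and Corollary~\ref{C1} gives a small-hole law for the enhanced trapping observed in Ref.~\cite{AE}. For smooth circle maps the two balance at $\sigma\asymp\sqrt{\eps\ln(1/\eps)}$.

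The exceptional positions in Theorem~\ref{T1} cannot be removed, since a short periodic orbit in the hole changes the lifetime at leading order~\cite{KL,BY}. This is the case examined in Ref.~\cite{OLS}, where the effect has the opposite sign. The simulations of Ref.~\cite{FE} place holes at jumps of the density of a discontinuous map. They lie outside our hypotheses and do not conflict with our results. Such maps, and amplitudes $0<\sigma<\eps$, are not covered by the present proofs.

\end{document}
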